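\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wL}{{\widetilde{L}}}

\begin{document}

\begin{center}
\Large Abelian Hopf Galois structures on separable field extensions of prime power degree
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine, for every prime $p$, the finite abelian $p$-groups $A$ such that a separable field extension with a Hopf Galois structure of type $A$ never has a structure of another abelian type. If $n_l$ is the number of cyclic factors of $A$ of order $p^l$, the condition is that $n_1\leq p-1$ and that $n_l+n_{l-1}\leq p-2$ whenever $l\geq 2$ and $n_l>0$. For odd $p$, these groups have unbounded rank. For every other abelian $p$-group we give a Galois extension on which it occurs together with a second abelian type. The result extends theorems of Crespo and Salguero in degree $p^3$, of Crespo in degree $p^n$ with $n<p$, and of several authors on Galois extensions with a type of rank less than $p-1$.
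\end{abstract}

\section{Introduction}

Following Chase and Sweedler \cite{CSw}, a finite field extension $L/K$ is given a Hopf Galois structure by making $L$ a module algebra over a finite cocommutative $K$-Hopf algebra $\mathcal H$, in such a way that $L\otimes_K\mathcal H\to\End_K(L)$ is bijective. In the separable case these structures are described by permutation groups.

\begin{theorem}[Greither and Pareigis \cite{GP}]\label{GP}
Let $L/K$ be finite and separable, with normal closure $\wL$. Let $G=\Gal(\wL/K)$ act on $X=G/\Gal(\wL/L)$. The Hopf Galois structures on $L/K$, up to isomorphism, correspond bijectively to the regular subgroups of $\Sym(X)$ normalized by $G$.
\end{theorem}

The isomorphism class of the regular subgroup is the \emph{type} of the structure. Once a point of $X$ is chosen, a regular subgroup $M$ may be identified with $X$, and $G$ becomes a transitive subgroup of the holomorph $\Hol(M)$ (Childs \cite{Ch}, Byott \cite{By}).

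\medskip
\noindent{\bf Notation.} For a finite abelian $p$-group $M$, let $n_l(M)$ be the number of its cyclic factors of order $p^l$. We put
$$s_l(M)=n_l(M)+n_{l-1}(M)\quad(l\geq2),\qquad r_l(M)=\sum_{i\geq l}n_i(M),$$
and denote by $\Omega_l(M)$ the kernel of multiplication by $p^l$. We write $x^+=\max(x,0)$.

\medskip
We call $M$ \emph{sparse} if $n_1(M)\leq p-1$ and $s_l(M)\leq p-2$ for every $l\geq2$ with $n_l(M)>0$. Our main result is the following.

\begin{theorem}\label{main}
Let $p$ be a prime and $A$ a finite abelian $p$-group. The following conditions are equivalent.
\begin{enumerate}[1)]
\item $A$ is sparse.
\item If a separable field extension has a Hopf Galois structure of type $A$, then all its Hopf Galois structures of abelian type are of type $A$.
\item The statement in 2) holds for Galois extensions.
\end{enumerate}
\end{theorem}

Crespo and Salguero \cite{CS} proved, for odd $p$, that the cyclic type excludes all other types, and, for $p>3$, that the types $C_{p^2}\times C_p$ and $C_p^3$ exclude each other. Crespo \cite{Cr} showed that a separable extension of degree $p^n$ with $n<p$ has at most one abelian type.

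For Galois extensions, the known results concern groups $A$ of rank less than $p-1$. Featherstonhaugh, Caranti and Childs \cite{FCC} proved that the abelian regular subgroups of $\Hol(A)$ are then isomorphic to $A$. Bachiller \cite{Ba} proved that all regular subgroups have the same element orders as $A$, and Caranti and Del Corso \cite{CDC} obtained condition 3) for these groups. Del Corso \cite{DC} gave variants in the presence of an additional module structure.

All abelian $p$-groups of order less than $p^p$, or of rank less than $p-1$, are sparse. For odd $p$, so is
$$C_p^{\,p-1}\times C_{p^3}^{\,p-2}\times C_{p^5}^{\,p-2}\times\dots\times C_{p^{2r+1}}^{\,p-2}$$
for every $r$. Theorem \ref{main} therefore replaces the bounds on the degree and on the rank by the exact condition, and it does not require the extension to be normal.

Section \ref{hol} relates the cycle lengths of elements of a holomorph to orders in the underlying abelian group. As in \cite{FCC,Ba,CDC,Cr}, we start from the binomial expansion of a power of an affine map. The filtration we use is the monodromy filtration \cite[1.6]{De} of multiplication by $p$, and Lemma \ref{val} is modelled on Lazard's $p$-valuations \cite{La}.

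In subsection \ref{sp} we compare a sparse type $A$ with an arbitrary abelian type $B$. The relation between cycle lengths and orders in $B$ holds only on a normal subgroup, whose index bounds the difference between $A$ and $B$ (Proposition \ref{ineq}). We show that, if $B\not\simeq A$, this subgroup can be chosen so that the bound is violated. Subsection \ref{nonsp} treats the nonsparse types, using the groups of maximal class considered in \cite{CDC}. We end with two corollaries.

\section{Transitive subgroups of the holomorph}\label{hol}

In this section and in subsection \ref{sp}, the prime $p$ is odd and
$$m=p-2.$$
Let $M$ be a finite abelian $p$-group, written additively, and $P$ a transitive $p$-subgroup of $\Hol(M)$. For $g\in P$ we write $g(z)=g(0)+z+\delta z$, with $\delta=\delta_g\in\End(M)$. For $u\geq 0$ we have
\begin{equation}\label{pow}
g^{p^u}(z)-z=\Sigma_u\,(g(z)-z),\qquad \Sigma_u=\Sigma_u(g)=\sum_{i=1}^{p^u}\binom{p^u}{i}\delta^{i-1}=p^u+\delta T_u .
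\end{equation}
Since $\ord_p\binom{p^u}{i}=u-\ord_p(i)$, the polynomial $T_u$ lies in the ideal of $\Z[\delta]$ generated by $p^u$ and the elements
$$D_{u,q}=p^{u-q}\delta^{p^q-2},\qquad 1\leq q\leq u.$$

A \emph{block} is a subset $Y\ni0$ of $M$ such that $P_Y=\{g\in P: g(0)\in Y\}$ is a subgroup. Then $|P_Y|=|P_{\{0\}}|\,|Y|$, so $|Y|$ is a power of $p$. Subgroups of $M$ invariant under all $\delta_g$ are blocks, and so are intersections of blocks. If $U$ is an invariant subgroup, $g$ is conjugate in $P$ to an element of $P_U$ exactly when $g(z)-z\in U$ for some $z$.

\subsection{Weights}

Write $M=\bigoplus_i\langle y_i\rangle$, where the generator $y_i$ has order $p^{b_i}$ and $b_1\geq b_2\geq\cdots$. We call $b_i$ the \emph{level} of $y_i$. For $l\geq2$, the \emph{window} $l$ is the set of the $s_l(M)$ generators of level $l$ or $l-1$. By triangularizing the action of $P$ on each space $\Omega_l/(\Omega_{l-1}+p\Omega_{l+1})$, we choose the generators so that
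\begin{equation}\label{tri}
\delta_g y_i\in pM+\sum_{i'>i}\langle y_{i'}\rangle\qquad\text{for all }g\in P.
\end{equation}

A \emph{term} is a nonzero element $cy_i$. Its level is $b_i$ and its \emph{weight} is
$$w(cy_i)=2\ord_p(c)+1-b_i .$$
The terms $p^ny_i$ are called \emph{monomials}. The weights occurring in level $l$ are $1-l,3-l,\dots,l-1$. For $u\in\Z$, let $W^u$ be the subgroup generated by the terms of weight at least $u$. For $u\geq0$, multiplication by $p^u$ maps the monomials of weight $-u$ bijectively onto those of weight $u$, and
\begin{equation}\label{W}
\Omega_u\subset W^{1-u},\quad W^u\subset p^uM,\quad |W^u|\,|W^{1-u}|=|M|,\quad |W^u/W^{u+2}|=p^{r_{u+1}(M)}.
\end{equation}

Given $g\in P$, a \emph{path} with $n$ steps is a sequence of terms $x_0,\dots,x_n$ in which each $x_{i+1}$ is a component of $\delta x_i$. Thus $\delta^nx_0$ is the sum of the last terms of the paths with $n$ steps starting at $x_0$. A path which visits a level $\leq l$ does not contribute to $p^l\delta^nx_0$.

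A step from level $l$ to level $l'$ increases the weight by an integer which is at least $|l-l'|$ and has the same parity. Hence the $W^u$ are invariant. By (\ref{tri}), a step which preserves the weight goes to a later generator of the same level. We call a path \emph{flat} if it increases the weight by at most $1$. A flat path stays in one window and visits no generator twice.

We say that an integer $j\geq1$ is \emph{clear} (for $M$) if
$$s_{j+2-q}(M)<q(q+1)m\qquad\text{for }2\leq q\leq j .$$

\begin{lemma}\label{deep}
Let $j$ be clear, and let $g\in P$ be such that all flat paths in levels $\geq j$ have fewer than $2m$ steps. For $u\geq j$ and $2\leq q\leq u$ we have
$$D_{u,q}W^{-u}\subset W^u,\qquad D_{u,q}W^{1-u}\subset W^{u+1}.$$
\end{lemma}

\begin{proof}
Only paths in levels $>u-q$ contribute. Put $S=q(q+1)m-1$. By the hypotheses, any $S$ consecutive steps of such a path increase the weight by at least $2$. From $8m\leq p^2-1$ and $q^3-q+2\leq 3^q-1\leq 8(p^q-1)/(p^2-1)$ we obtain
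$$p^q-2\geq 2m+(q-1)S .$$

Consider a path with $p^q-2$ steps starting in $W^{-u}$. Terms of weight $-u$ or $1-u$ have level at least $u$. So the weight is at least $2-u$ after $2m$ steps, and at least $2q-u$ at the end. This proves the first inclusion.

Now let the path start in $W^{1-u}$, and suppose that $p^{u-q}$ times its last term is nonzero of weight at most $u$. After $(q-1)S$ steps the weight is at least $2q-1-u$. From that point on, each term multiplied by $p^{u-q}$ is nonzero of weight $u-1$ or $u$, and so has level at least $u$. This gives a flat path with $2m$ steps in levels $\geq j$, a contradiction.
\end{proof}

\subsection{Cycle lengths}

A \emph{division} is a partition of the ordered set of generators into intervals, called \emph{cells}. It is \emph{$j$-admissible} if every window $l>j$ meets at most $m$ cells. A pair $i<i'$ is \emph{close} if $y_i$ and $y_{i'}$ lie in the same cell and $b_i-b_{i'}\leq1$. The division is \emph{narrow} if $i'-i<p$ for all close pairs.

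The \emph{subgroup of the division} is the set $N$ of those $g\in P$ such that, for every close pair $i<i'$, the coefficient of $y_{i'}$ in $\delta_gy_i$ is divisible by $p$. The group $P$ acts on $M/pM$ by unitriangular matrices, and every pair lying within a close pair is close. Hence $N$ is a normal subgroup of index at most $p^\kappa$, where $\kappa$ is the number of close pairs. If the division is narrow, $N$ contains all $p$-th powers, because $g^p$ acts on $M/pM$ as $1+\delta^p$.

Suppose that $M$ is sparse. Then every $j$ is clear, and $s_l(M)\leq m$ for all $l\geq2$, except that $s_2(M)=m+1$ when $n_1(M)=m+1$. In that case $n_2(M)=0$ and we call $M$ \emph{exceptional}. So the division into singletons, whose subgroup is $P$, is $j$-admissible unless $M$ is exceptional and $j=1$. In the latter case, joining two consecutive generators of level $1$ gives a $1$-admissible division, whose subgroup has index at most $p$.

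\begin{lemma}\label{val}
Let $N$ be the subgroup of a $j$-admissible division. For elements of $N$ and paths in levels $\geq j$, the following hold.
\begin{enumerate}[1)]
\item There are numbers $\theta_i\in(-1,1)$ such that $v(cy_i)=w(cy_i)+\theta_i$ takes distinct values on distinct monomials, and every step increases $v$ by more than $\varepsilon=2/(p-1)$.
\item A flat path has at most $m$ steps.
\item A path of constant weight has fewer than $m$ steps.
\end{enumerate}
If $M$ is sparse, 1) and 2) hold for all elements of $P$ and all levels.
\end{lemma}

\begin{proof}
Let $\gamma_l$ be the number of cells meeting level $l\geq j$. Then $\gamma_l\leq m$ and $\gamma_{l+1}+\gamma_l\leq m+1$, and equality in the latter requires a cell meeting both levels. A step which preserves the weight moves to a later cell. This gives 2) and 3).

If $y_i$ lies in the $n$-th of the cells meeting its level $l$, put first $\theta_i=(2n-\gamma_l-1)/(m+1)$. A step which preserves $w$ increases $v$ by at least $\varepsilon$. A step which increases $w$ by $2$ or more increases $v$ by at least $2-(2m-1)/(m+1)>\varepsilon$. A step which increases $w$ by $1$ joins adjacent levels $l,l'$ and increases $v$ by at least
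$$1-\frac{\gamma_l+\gamma_{l'}-2}{m+1}\geq\varepsilon .$$
Equality requires that a cell meet both levels and that the step go from the last cell of one level to the first cell of the other. The definition of $N$ excludes this when the level decreases.

Therefore every step with increase exactly $\varepsilon$ moves forward when the generators are ordered by increasing level, and by increasing index within a level. Adding to $\theta_i$ a small positive multiple of the position of $y_i$ in this order proves 1).

For exceptional $M$, use singletons. Level $2$ is empty and steps inside level $1$ preserve $w$, so the same estimates give 1) and 2).
\end{proof}

\begin{lemma}\label{cyc}
Let $j$ be clear, $N$ the subgroup of a $j$-admissible division, $g\in N$ and $u\geq j$.
\begin{enumerate}[1)]
\item $\Sigma_u$ induces a bijection $W^{-u}/W^{1-u}\to W^u/W^{u+1}$.
\item $g^{p^u}$ has a fixed point if and only if $g$ is conjugate in $P$ to an element of $P_{\Omega_u(M)}$.
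\end{enumerate}
\end{lemma}

\begin{proof}
1) We have $\Sigma_u=p^u+c\,p^{u-1}\delta^{p-1}+\delta E$, where $c\in\Z$ and $E$ lies in the ideal generated by $p^u$, $p^{u-1}\delta^{p-1}$ and the $D_{u,q}$ with $q\geq2$. By Lemmas \ref{deep} and \ref{val}, all these operators induce maps between the two quotients. The operator $p^{u-1}\delta^{p-1}$ increases $v$ by more than $2u$. Hence $p^u+c\,p^{u-1}\delta^{p-1}$ has a unitriangular matrix in the bases of monomials, and the map induced by $\Sigma_u$ is onto modulo $\delta(W^u/W^{u+1})$. As it commutes with the nilpotent operator $\delta$, it is onto, and so bijective.

2) For $u'\geq u$, $\Sigma_u$ divides $\Sigma_{u'}$ in $\Z[\delta]$. Applying 1) to all these $u'$ gives $\ker\Sigma_u\subset W^{1-u}$ and $W^u\subset\Sigma_uM$. By Lemma \ref{deep} and Lemma \ref{val}, 3), we also have $T_uW^{1-u}\subset W^u$.

Let $x=g(z)-z$. Replacing $z$ by $z+y$ replaces $x$ by $x+\delta y$. If $\Sigma_ux=0$, then $T_ux=p^uy$ for some $y$ by (\ref{W}), and $p^u(x+\delta y)=0$. Conversely, if $p^ux=0$, then $T_ux=\Sigma_uy$ for some $y$, and $\Sigma_u(x-\delta y)=0$. We conclude by (\ref{pow}).
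\end{proof}

For sparse $M$ we extend $v$ to $M$ by taking the minimum over the components, with $v(0)=\infty$.

\begin{lemma}\label{corr}
Let $M$ be sparse, $g\in P$ and $u\geq1$.
\begin{enumerate}[1)]
\item $\Sigma_u$ increases weights by at least $2u$, and $\Sigma_u-p^u$ increases $v$ by more than $2u$. In particular, the conclusion of Lemma \ref{cyc}, 1) holds.
\item If $g(0)\in W^{1-u}$, there is a product $h$ of $p$-th powers of elements of $P_{W^{-1-u}}$ such that $(gh)^{p^u}(0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1) follows from (\ref{pow}) and Lemma \ref{val}, since $i-1\geq(p-1)\ord_p(i)$.

For 2), put $x=g(0)$ and suppose that $\Sigma_u(g)x\neq0$. This element lies in $W^{u+1}\subset p^{u+1}M$. Its component with least $v$ is therefore $cp^{u+n}y_i$, with $p\nmid c$, $n\geq1$ and $b_i\geq u+2$. In particular $v(y_i)<-u<v(x)$.

Choose $h_1\in P$ with $h_1(0)=-cy_i$ and put $h=h_1^{p^n}$. By 1), $h_1^{p^{n-1}}\in P_{W^{-1-u}}$ and $gh\in P_{W^{1-u}}$. The operator $\delta_h=\delta_{h_1}\Sigma_n(h_1)$ increases $v$ by more than $2n+\varepsilon$, and $\delta_{gh}=\delta_g+(1+\delta_g)\delta_h$. So $\Sigma_u(gh)-\Sigma_u(g)$ increases $v$ by more than $2u+2n$. Modulo elements on which $v$ exceeds $v(p^{u+n}y_i)$, we obtain
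$$(gh)^{p^u}(0)=\Sigma_u(gh)\big(x+(1+\delta_g)h(0)\big)\equiv\Sigma_u(g)x-cp^{u+n}y_i\equiv0 .$$
Thus replacing $g$ by $gh$ increases $v(g^{p^u}(0))$. After finitely many repetitions we reach $0$.
\end{proof}

\section{Extensions of degree $p^n$}

\subsection{Hopf Galois structures of sparse type}\label{sp}

Let $L/K$ be separable of degree $p^n$, with $p$ odd, and suppose that it has structures of abelian types $A$ and $B$, where $A$ is sparse. A $p$-Sylow subgroup $P$ of $G$ is transitive on $X$. We fix a point $0\in X$ and regard $A$ and $B$ as two group laws on $X$ with neutral element $0$. Section \ref{hol} applies to both, and the notion of block is the same for both.

Unless stated otherwise, generators, divisions, clear integers and the numbers $s_l$ refer to $B$. Put
$$f_l=r_l(B)-r_l(A),\qquad F_l=\sum_{i\geq l}f_i .$$
Then $F_1=0$ and $p^{F_{l+1}}=|\Omega_l(A)|/|\Omega_l(B)|$. We want to prove that all $f_l$ vanish.

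\begin{proposition}\label{ineq}
Let $j$ be clear and consider a $j$-admissible division with $\kappa$ close pairs. Then $\sum_{u>j}f_u^+\leq\kappa+1$. If the division is narrow, then $\sum_{u>j}f_u^+\leq\kappa$.
\end{proposition}

\begin{proof}
Let $N$ be the subgroup of the division. Let $N'$ be its intersection with the subgroup of the $j$-admissible division of $A$ described before Lemma \ref{val}. Then $[N:N']\leq p$, and $N'=N$ unless $A$ is exceptional and $j=1$.

Choose a chief series of $P$ through $N$ and $N'$, and call the set-theoretic differences of its consecutive members \emph{layers}. Layers are invariant under conjugation, and a subgroup of order $p^i$ meets exactly $i$ layers. Let $S_u(A)$ be the set of layers meeting $P_{\Omega_u(A)}$. Then $S_u(A)\setminus S_{u-1}(A)$ has $r_u(A)$ elements, and likewise for $B$. Whether $g^{p^u}$ has a fixed point does not depend on the group law on $X$, so Lemma \ref{cyc} gives
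\begin{equation}\label{lay}
\sigma\in S_u(A)\iff\sigma\in S_u(B)\qquad\text{for all layers }\sigma\subset N'\text{ and all }u\geq j .
\end{equation}
For $u>j$, the number $f_u^+$ is at most the number of layers which belong to $S_u(B)\setminus S_{u-1}(B)$ but not to $S_u(A)\setminus S_{u-1}(A)$. These layers lie outside $N'$, and each is counted for only one $u$. This proves the first bound, and the second if $N'=N$.

Suppose that the division is narrow, so that $N'$ contains all $p$-th powers, and that $\sigma=N\setminus N'$ is nonempty. The equivalence (\ref{lay}) still holds for $\sigma$ when $u\geq2$. If $\sigma\in S_1(A)$, Lemma \ref{corr}, 2) gives an element of $\sigma$ whose $p$-th power fixes $0$, and then $\sigma\in S_1(B)$ by Lemma \ref{cyc}. Hence $\sigma$ is not among the layers counted.
\end{proof}

Let $k$ be the largest integer $\geq2$ such that $s_k>m$ or $k-1$ is not clear. If there is none, put $k=1$.

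\begin{lemma}\label{top}
For $u\geq k$ we have $W_A^{1-u}=W_B^{1-u}$ and $W_A^u=W_B^u$ as subsets of $X$. In particular, $f_l=0$ for $l>k$.
\end{lemma}

\begin{proof}
For $u\geq k$, the conclusion of Lemma \ref{cyc}, 1) holds for both groups and all $g\in P$. The assertion is trivial for large $u$, so by descending induction we may assume that $W^{-u}$ and $W^{u+1}$ are the same for $A$ and $B$. For $g\in P_{W^{-u}}$ we have, in either group, $g(0)\in W^{1-u}$ if and only if $g^{p^u}(0)\in W^{u+1}$. Hence $W_A^{1-u}=W_B^{1-u}$, and $|W_A^u|=|W_B^u|$ by (\ref{W}).

The block $Z=W_A^u\cap W_B^u$ contains $W^{u+1}$ and the points $g^{p^u}(0)$ for $g\in P_{W^{-u}}$. By Lemma \ref{corr}, 1), for each monomial $y$ of $W_A^u$ it contains an element $z$ with $v(z)=v(y)$. The sets $\{z\in Z:v(z)\geq\lambda\}$ are blocks, so their size grows by a factor of at least $p$ at each of these values of $\lambda$. Thus $|Z|\geq|W_A^u|$ and $W_A^u=W_B^u$. The last assertion follows from (\ref{W}).
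\end{proof}

\emph{From now on we assume that $A\not\simeq B$.} Since $F_1=0$, we have $k\geq2$, and $f_2\neq0$ if $k=2$. Put $\alpha=n_k(B)$ and note that $\alpha\leq s_{k+1}\leq m$.

\begin{lemma}\label{loc}
Suppose that $k-1$ is clear, so that $e=s_k-m\geq1$, and that $f_k=-\nu\leq0$.
\begin{enumerate}[1)]
\item We have $\nu<e$.
\item If $k\geq3$ and $k-2$ is clear, then $s_{k-1}>m+\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=k-1$ and $Y=W_A^{1-t}$. We have $\alpha+\nu=n_k(A)\leq m$. By Lemma \ref{top}, the sets $W^{-t}$ and $W^{t+1}$ are the same for $A$ and $B$. Since $W^{-t}/W^{1-t}$ has dimension $n_k+n_{k+2}+\cdots$, we get $|Y|=p^{-\nu}|W_B^{1-t}|$.

For $0\leq i\leq n_t(B)$, let $U_i$ be the subgroup of $B$ generated by the monomials of $W_B^{1-t}$ other than the first $i$ generators of level $t$. It is invariant and has index $p^i$ in $W_B^{1-t}$. Note that $e\leq n_t(B)$.

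1) If $s_k>2m$, then $e>m\geq\nu$. If $s_k\leq2m$, we claim that
\begin{equation}\label{UY}
U_{e-1}\subset Y,
\end{equation}
which gives $\nu\leq e-1$. Let $g\in P$ with $x=g(0)\in U_{e-1}$. A path in levels $\geq t$ which starts in $U_{e-1}$ and ends with weight at most $2-t$ is flat. Either it lies in a window above $k$, or it lies in window $k$ and avoids the $e-1$ omitted generators. In both cases it has at most $m$ steps. Hence $p^{t-1}\delta^{p-1}x\in W^{t+1}$. Together with Lemma \ref{deep}, this shows that $g^{p^t}(0)\in W^{t+1}$. By Lemma \ref{corr}, 1) applied to $A$, we have $x\in Y$.

2) Suppose that $s_{k-1}\leq m+\nu$. Then levels $k$, $k-1$ and $k-2$ together contain at most $2m$ generators, and (\ref{UY}) holds. Divide these generators into at most $m$ cells of size at most $2$, and leave the others as singletons. This division is narrow and $(t-1)$-admissible. Take $N'$ and the layers as in the proof of Proposition \ref{ineq}, with $j=t-1$.

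Put $H=\Omega_{t-1}(A)\subset Y$ and $U=U_\nu\supset U_{e-1}$. We shall prove that
\begin{equation}\label{HU}
|H\cap U|\leq|\Omega_{t-1}(B)| .
\end{equation}

We first check that $p$-th powers of elements of $P_{W^{-t}}$ lie in $P_U$. A path which starts in $W^{-t}$ and ends outside $U$ either stays in one level $\geq k$, or visits only generators of level $k$ and the $\nu$ omitted ones. It is flat and visits at most $m$ generators. So $\delta^{p-1}W^{-t}\subset U$. As $pW^{-t}\subset U$ too, we have $\Sigma_1W^{-t}\subset U$.

Now let $\sigma$ be a layer meeting $P_{H\cap U}$. To obtain (\ref{HU}) it suffices to show that $\sigma\in S_{t-1}(B)$. If $\sigma\subset N'$, this is (\ref{lay}). Otherwise $\sigma$ is a union of cosets of $N'$, which contains all $p$-th powers. Lemma \ref{corr}, 2) then gives $g\in\sigma\cap P_U$ with $g^{p^{t-1}}(0)=0$.

We work in $B$ and put $x=g(0)$. The image of $U$ in $B/(pB+\Omega_{t-2}(B))$ has dimension $s_{k-1}-\nu\leq m$, so it is killed by $\delta^m$. Thus $D_{t-1,1}x\in p^{t-1}B$. By Lemma \ref{deep} and (\ref{W}), the same holds for $D_{t-1,q}x$ with $q\geq2$. Hence $T_{t-1}x=p^{t-1}y$ for some $y$, and $p^{t-1}(g(y)-y)=\Sigma_{t-1}x=0$. So $\sigma\in S_{t-1}(B)$, and (\ref{HU}) is proved.

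From (\ref{UY}) and (\ref{HU}) we get
$$p^{F_t}\leq[P_H:P_{H\cap U}]\leq[P_Y:P_{Y\cap U}]\leq|Y|/|U_{e-1}|=p^{e-1-\nu}.$$
But $f_t=s_k-s_k(A)\geq e$, so $F_t\geq e-\nu$, a contradiction.
\end{proof}

The rest of the proof consists in choosing a division which contradicts Proposition \ref{ineq}. We leave the generators of level $>k$ as singletons and renumber the others from $1$, so that their levels are $b_1\geq b_2\geq\cdots$. Let $a_1\geq a_2\geq\cdots$ be the levels $\leq k$ of the generators of $A$. We omit the last of them if $A$ is exceptional, and in all cases continue the sequence with $-2,-4,\dots$. Then
$$a_{i+m}\leq a_i-2\qquad\text{for all }i .$$
Put $d_i=b_i-a_i$. Since $f_{k+1}=0$, counting the generators of level at least $l$ shows that
\begin{equation}\label{df}
f_{b_i+1}\geq0\ \Rightarrow\ d_i\geq0,\qquad\qquad f_l<0\ \Rightarrow\ \sum_{b_i\geq l}d_i^+=\sum_{u>l}f_u^+ .
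\end{equation}

We build the division one index at a time, in such a way that every window meets at most $m$ cells. Let $\rho_i$ be the number of indices $i'\leq i$ with $b_{i'}\leq b_i+1$. Let $\tau_i$ be the largest $\tau\geq0$ with $i-\tau m\geq1$ and $b_{i-\tau m}\leq b_i+2$.

\begin{lemma}\label{step}
From a division of $\{1,\dots,i-1\}$ in which every window meets at most $m$ cells, one obtains such a division of $\{1,\dots,i\}$ with $c_i\geq 0$ more close pairs, where
$$c_i\leq\tau_i,\qquad c_i=0\text{ if }\rho_i\leq m,\qquad c_i\leq1\text{ if }\rho_i<2m,\qquad c_i<\rho_i\text{ if }m=1 .$$
If the first division is narrow and $c_i<p$, the second is narrow.
\end{lemma}

\begin{proof}
If fewer than $m$ cells meet the window $b_i+1$, add the cell $\{i\}$. Otherwise choose one of the $m$ cells meeting it, add the next index to that cell, and shift all later cells one place to the right. No window then meets more than $m$ cells. The shifted cells lie inside the window and keep their numbers of close pairs. So $c_i$ is the number of members of the chosen cell which are close to its new member, and the last assertion follows.

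Choose the cell which makes $c_i$ least. Fewer than $(\tau_i+1)m$ earlier indices have level at most $b_i+2$, so $c_i\leq\tau_i$. If $\rho_i<2m$, at least two of the $m$ cells have a single member in the window, and the later of two such cells is a singleton. The other two bounds are immediate.
\end{proof}

We apply the lemma repeatedly, starting from the empty division or, in one case below, from a prescribed narrow division of an initial segment. Let $\kappa_l$ be the number of close pairs once all indices of level $\geq l$ have been added. Put $\eta_l=0$ if all divisions up to that point were narrow, and $\eta_l=1$ otherwise. Define
$$\Psi(l)=\sum_{b_i\geq l}d_i^+-\kappa_l-\eta_l .$$
Completing the division with singletons, we obtain from Proposition \ref{ineq} and (\ref{df}) that
\begin{equation}\label{key}
l\text{ clear and }f_l<0\ \Rightarrow\ \Psi(l)\leq0 .
\end{equation}

Call an index $i$ \emph{harmless} if $d_i^+\geq c_i$, with strict inequality when $c_i\geq p$. Adding harmless indices does not decrease $\Psi$. We have
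\begin{equation}\label{harm}
d_{i-m},d_{i-2m},\dots,d_{i-\tau_im}\geq0\ \Rightarrow\ i\text{ is harmless}.
\end{equation}
Indeed, if $c_i>0$ then $\rho_i>m$, so $d_i\geq d_{i-m}+1\geq1$. Also $d_i\geq d_{i-\tau_im}+2\tau_i-2\geq2c_i-2$.

Call an integer $l$ with $0\leq l<k$ \emph{good} if
$$\Psi(l)>0,\qquad F_{l+1}>0,\qquad f_{l+1}\geq0,\qquad f_{l+2}\geq0 .$$
Call $l$ \emph{crowded} if, for some $q\geq2$, more than $m(\lfloor(q+2)^2/4\rfloor+1)$ generators have level between $l-q$ and $l$ inclusive. For $q\geq2$ we have $q(q+1)\geq\lfloor(q+3)^2/4\rfloor>\lfloor(q+2)^2/4\rfloor+1$. It follows that
\begin{equation}\label{crow}
\begin{array}{l}
\text{if $l$ is not clear, then $l$ and $l+1$ are crowded,}\\
\text{and $l+2$ is crowded provided that $s_{l+2}>m$.}
\end{array}
\end{equation}

\begin{lemma}\label{seg}
Let $l\leq k$ be crowded, with $n_l(B)\leq m$. If $f_{l+1}$, $f_{l+2}$, $F_{l+1}$ and $\Psi(l)$ are nonnegative, there is a good integer smaller than $l$.
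\end{lemma}

\begin{proof}
Take $q$ as in the definition. The group $A$ has at most $m\lceil(l-u+1)/2\rceil$ generators with level between $u$ and $l$, or possibly one more if $u=1$. As $\sum_{x=1}^{q+1}\lceil x/2\rceil=\lfloor(q+2)^2/4\rfloor$, summing the resulting lower bounds for the $f_u$ gives $F_{\max(l-q,1)}>0$. Hence $l-q\geq2$. The same bounds give $f_{l-q}\geq0$ and $f_{l-q-1}\geq0$. To prove that $l-q-2$ is good, it remains to show that $\Psi(l-q-2)>0$.

Split the indices of level $\leq l$ into consecutive groups of $m$, numbered $x=0,1,2,\dots$. An index $i$ in group $x$ has $a_i\leq l-2x$. The indices of level $l$ lie in group $0$, and the other indices of group $0$ have $c_i=0$. Since $\lfloor(q+2)^2/4\rfloor\geq2q$, the groups $0,\dots,2q$ are complete and lie in levels $\geq l-q$.

Let $i$ lie in group $x\geq1$. If $\tau_i\leq x$, then $d_i-c_i\geq x-(l-b_i)$. Otherwise $i$ has level $l-1$ and $i-\tau_im$ has level $l+1$. Then $d_{i-\tau_im}\geq0$ by (\ref{df}), and $d_i-c_i\geq\tau_i-2\geq x-1$. In both cases $d_i-c_i\geq x-(l-b_i)$. This is at least $x-q$ for $x\leq2q$, and is nonnegative if $x>2q$ and $b_i\geq l-q-2$. Therefore
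$$\Psi(l-q-2)\geq\Psi(l)+m\sum_{x=1}^{2q}(x-q)-1=\Psi(l)+mq-1>0 .\qedhere$$
\end{proof}

\begin{lemma}\label{start}
For a suitable initial division, there is a good integer.
\end{lemma}

\begin{proof}
Start with the empty division. As $\alpha\leq m$, we have $\kappa_k=0$ and $\Psi(k)\geq0$. If $k$ is crowded, Lemma \ref{seg} applies. Otherwise, by (\ref{crow}), $k-1$ is clear, so $e=s_k-m\geq1$, and $k-2$ is clear if $k\geq3$.

If $f_k>0$, then $\Psi(k)>0$, and the indices of level $k-1$ are harmless by (\ref{df}) and (\ref{harm}). So $k-1$ is good.

Suppose now that $f_k=-\nu\leq0$. By Lemma \ref{loc}, $\nu<e$. We have $s_k(A)\leq m$, even for $k=2$, since in that case $\nu>0$ and so $n_2(A)>0$. Hence $f_{k-1}\geq e$ and $F_{k-1}>0$, which forces $k\geq3$. Lemma \ref{loc} now gives $s_{k-1}\geq m+\nu+1$, so $f_{k-2}\geq0$ and $F_{k-2}>0$. We shall arrange that $\Psi(k-3)>0$, and then $k-3$ is good.

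Put $i_0=m+\alpha+\nu+1\leq2m+1$. This index has level $k-1$ or $k-2$. We have $a_i\leq k-1$ for $i>\alpha+\nu$ and $a_i\leq k-2$ for $i>m$. Moreover $a_{i_0}\leq k-3$, and $a_{i_0}\leq k-4$ if $i_0=2m+1$. We first find a narrow division of $\{1,\dots,i_0\}$, with at most $m$ cells meeting each window, which has fewer than $\Delta=\sum_{i\leq i_0}d_i^+$ close pairs.

If $i_0$ has level $k-1$, the division given by Lemma \ref{step} will do. Indeed, $c_i=0$ for $i\leq m$, $c_i\leq1\leq d_i$ for $m<i<i_0$, and $c_{i_0}\leq\tau_{i_0}<d_{i_0}$ with $\tau_{i_0}\leq2$.

If $i_0$ has level $k-2$, then $e\leq m$ and $\Delta\geq e+1$. Among the first $i_0$ indices, windows $k$ and $k-1$ contain $m+e$ and $m+\nu+1$ indices respectively. Level $k-1$ contains $\beta=m+e-\alpha\geq e+\nu\geq2\nu+1$ indices. We distinguish three cases, leaving as singletons the indices not mentioned.
\begin{enumerate}[i)]
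\item If $\beta\geq2\nu+2$, split the last $2e$ indices of window $k$ into pairs. At least $\nu+1$ of the pairs lie in level $k-1$, and there are $e$ close pairs.
\item If $\beta=2\nu+1$ and $\nu\geq1$, then $e=\nu+1$ and $i_0=2m+1$, so $\Delta\geq e+2$. Split level $k-1$ into one triple and $\nu-1$ pairs. There are $e+1$ close pairs.
\item If $\beta=1$ and $\nu=0$, then $e=1$, $\alpha=m$ and $\Delta\geq3$. Take the cell $\{m,m+1,m+2\}$. Its members have levels $k$, $k-1$, $k-2$, so there are two close pairs.
\end{enumerate}

We continue from this division by Lemma \ref{step}, and check that every $i>i_0$ of level at least $k-3$ is harmless. In levels $k-1$ and $k-2$ this follows from $d_i\geq\max(1,2\tau_i-2)$.

Let $i$ have level $k-3$ and put $\tau=\tau_i$. All indices $i'>\alpha+\nu$ of level at least $k-3$ have $d_{i'}\geq0$, so (\ref{harm}) applies if $i-\tau m>\alpha+\nu$. Otherwise $\rho_i=i-s_k<\tau m$, and $d_i\geq2\tau-3$. For $\tau\leq1$ we get $c_i=0$, and for $\tau=2$ we get $c_i\leq1\leq d_i$. For $\tau=3$ we get $c_i\leq3\leq d_i$, and $c_i<p$ because $c_i<\rho_i<3$ when $p=3$. For $\tau\geq4$ we get $c_i\leq\tau<d_i$. Hence $\Psi(k-3)>0$.
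\end{proof}

\begin{theorem}\label{rig}
Let $p$ be a prime and $L/K$ a separable field extension of degree $p^n$. If $L/K$ has a Hopf Galois structure of sparse abelian type $A$, it has no structure of any other abelian type.
\end{theorem}

\begin{proof}
For $p=2$ a sparse group has order at most $2$, and there is nothing to prove. Let $p$ be odd and suppose that an abelian type $B\not\simeq A$ occurs. By Lemma \ref{start} there is a least good integer $l$, and $l\geq1$ because $F_1=0$.

If $f_l\geq0$, the indices of level $l-1$ are harmless by (\ref{df}) and (\ref{harm}), so $l-1$ is good. If $f_l<0$, then $l$ is not clear by (\ref{key}). So $l\geq2$, and $l$ is crowded by (\ref{crow}). Moreover $n_l(B)=n_l(A)+f_l-f_{l+1}<m$, and Lemma \ref{seg} gives a smaller good integer. Both cases contradict the choice of $l$.
\end{proof}

\subsection{Hopf Galois structures of nonsparse type}\label{nonsp}

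The first of the two actions in the next proof appears, for homocyclic groups, in \cite{CDC}.

\begin{proposition}\label{ex}
Let $p$ be a prime and $A$ a finite abelian $p$-group which is not sparse. There is a Galois extension having a Hopf Galois structure of type $A$ and one of a different abelian type.
\end{proposition}

\begin{proof}
Let $\zeta$ be a primitive $p$-th root of unity and $R_n=\Z[\zeta]/(1-\zeta)^n$. If $n=(l-1)(p-1)+a$ with $1\leq a\leq p-1$, the additive group of $R_n$ is $C_{p^l}^{\,a}\times C_{p^{l-1}}^{\,p-1-a}$. Since $A$ is not sparse, $A=A_0\times C$, where $A_0$ is either $R_n$ for some $n\geq p$, or $C_p^{\,p}\simeq R_{p-1}\times C_p$.

For $n\geq p$, put $I=(1-\zeta)R_n\simeq R_{n-1}$ and $G_n=I\rtimes\langle g\rangle$, where $g$ has order $p$ and acts as multiplication by $\zeta$. We let $G_n$ act on $R_n$ and on $I\times\Z/p\Z$, with $I$ acting by translations and with
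$$g(z)=1+\zeta z,\qquad g(z,i)=(\zeta z,i+1),$$
respectively. Both actions are affine and transitive, hence regular. So $G_n\times C$ is a regular subgroup of the holomorph of $R_n\times C$ and of that of $R_{n-1}\times C_p\times C$. By Theorem \ref{GP}, a Galois extension with group $G_n\times C$ has structures of both types. Their ranks differ by one, and for a suitable $n$ one of them is $A$.
\end{proof}

\subsection{The classification and its consequences}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{rig} shows that 1) implies 2), and 3) is a special case of 2). Proposition \ref{ex} shows that 3) implies 1).
\end{proof}

The first corollary extends the theorem of \cite{FCC} to groups of unbounded rank.

\begin{corollary}
Let $L/K$ be a Galois extension whose group $G$ is an abelian $p$-group, and suppose that it has a Hopf Galois structure of abelian type $A$. If one of $A$ and $G$ is sparse, then $A\simeq G$.
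\end{corollary}

\begin{proof}
The classical structure has type $G$, so Theorem \ref{rig} applies.
\end{proof}

The passage from a nonabelian type to an abelian one was carried out in \cite{CS} for groups of order $p^3$, and in \cite{Cr} for groups whose commutator subgroup has order $p$. Baer's correspondence \cite{Bae} gives it for all groups of odd order and class two, with the following consequence.

\begin{corollary}
Let $p$ be odd, and let a separable extension of degree $p^n$ have Hopf Galois structures of types $N_1$ and $N_2$, both of nilpotency class at most two. If $N_1$ has the same number of elements of each order as a sparse abelian group $A$, then so does $N_2$.
\end{corollary}

\begin{proof}
Let $N$ be a $p$-group of class at most two. By \cite{Bae}, the law $x+y=xy[x,y]^{-1/2}$ makes $N$ an abelian group $N^+$ with the same element orders. Automorphisms of $N$ are automorphisms of $N^+$, and the left translation $y\mapsto xy=x+y+[x,y]^{1/2}$ is affine on $N^+$. Hence $\Hol(N)\subset\Hol(N^+)$, and the extension has structures of types $N_1^+$ and $N_2^+$. A finite abelian group is determined by its number of elements of each order, so $N_1^+\simeq A$. Theorem \ref{rig} gives $N_2^+\simeq A$.
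\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} D. Bachiller, Counterexample to a conjecture about braces, J. Algebra 453 (2016), 160--176.

\bibitem{Bae} R. Baer, Groups with abelian central quotient group, Trans. Amer. Math. Soc. 44 (1938), 357--386.

\bibitem{By} N. P. Byott, Uniqueness of Hopf Galois structure for separable field extensions, Comm. Algebra 24 (1996), 3217--3228.

\bibitem{CDC} A. Caranti, I. Del Corso, On the ranks of the additive and the multiplicative groups of a brace, arXiv:2104.03211.

\bibitem{CSw} S. U. Chase, M. E. Sweedler, Hopf algebras and Galois theory, Lecture Notes in Mathematics 97, Springer, 1969.

\bibitem{Ch} L. N. Childs, On the Hopf Galois theory for separable field extensions, Comm. Algebra 17 (1989), 809--825.

\bibitem{Cr} T. Crespo, Automatic realization of Hopf Galois structures, arXiv:2006.07303.

\bibitem{CS} T. Crespo, M. Salguero, Hopf Galois structures on separable field extensions of odd prime power degree, arXiv:1807.11409.

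\bibitem{DC} I. Del Corso, Module braces: relations between the additive and the multiplicative groups, arXiv:2208.01592.

\bibitem{De} P. Deligne, La conjecture de Weil II, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem{FCC} S. C. Featherstonhaugh, A. Caranti, L. N. Childs, Abelian Hopf Galois structures on prime-power Galois field extensions, Trans. Amer. Math. Soc. 364 (2012), 3675--3684.

\bibitem{GP} C. Greither, B. Pareigis, Hopf Galois theory for separable field extensions, J. Algebra 106 (1987), 239--258.

\bibitem{La} M. Lazard, Groupes analytiques $p$-adiques, Publ. Math. IH\'ES 26 (1965).

\end{thebibliography}

\end{document}
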